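\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MaxRect}{\textsc{Max-Weight Rectangle}}
\newcommand{\Clique}[1]{\textsc{Max-Weight $#1$-Clique}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A One-Rule Reduction from Weighted Cliques\\ to Maximum Weight Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much machinery does it take to express a heaviest clique of a graph as a heaviest axis-parallel box of a weighted point set?

Backurs, Dikkala and Tzamos [ICALP'16] showed that an $O(N^{d-\eps})$ time algorithm for the box problem in $d$ dimensions gives an $O(n^{K-\eps})$ time algorithm for \Clique{K}, where $K=\lceil d^2/\eps\rceil$. Their proof passes through an intermediate problem and builds four families of points. We give a direct proof in which one rule generates every point except a heavy point at the origin. We keep their encoding of vertices, and observe that its consistency can be enforced by treating each vertex as forming one more edge with its own copy.
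\end{abstract}

\section{Introduction}

Suppose that each of $N$ points in $\RR^d$ carries a gain or a loss, and that we may collect the points of one axis-parallel box. Choosing the best box is the \MaxRect{} problem. It can be solved in $O(N^d)$ time \cite{BCNP14,Cha13}. Backurs, Dikkala and Tzamos \cite{BDT16} proved that any polynomial improvement of this bound carries over to finding heaviest cliques in edge-weighted graphs. This paper gives a simpler proof of their theorem. Table~\ref{tab} compares the two constructions.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{BDT16} & {\bf This paper}\\ \hline
Intermediate problem & \textsc{Restricted Rectangle} & none\\ \hline
Families of points, besides the origin & four & one\\ \hline
Clique size encoded by $O(n^{k+1})$ points & $dk$ & $dk+1$\\ \hline
\end{tabular}
\caption{\label{tab}The two reductions in $d$ dimensions, for graphs on $n$ vertices.}
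\end{table}

\subsection{Related work on the problem}

In the plane, $O(N^2\log N)$ time was achieved by Dobkin, Gunopulos and Maass \cite{DGM96} for weights $\pm1$, and by Cort\'es et al.\ \cite{CDP09} for general weights. Barbay et al.\ \cite{BCNP14} removed the logarithm. They also obtained $O(N^d)$ time in higher dimensions from Chan's algorithm for weighted depth \cite{Cha13}.

The closest work to ours is the original proof \cite[Section 3]{BDT16}, and we know of no other proof of the theorem. We take three ideas from it. The position of a face of the box encodes a tuple of vertices. The tuple is repeated backwards on a face of the next axis, so that each edge is cheap to read in one of the two directions. Finally, a heavy origin and signed groups of points reward chosen positions of the faces.

K\"unnemann \cite{Kun22} later used repeated, reversed tuples in a reduction to Klee's measure problem, and Gorbachev and K\"unnemann \cite{GK23} abstracted his method into \emph{prefix covering designs}. There, copies are compared one vertex at a time, at a cost governed by the ``singleton condition'' of \cite{GK23}. We borrow this comparison and its count.

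\subsection{Our results and techniques}

In the plane, the theorem of \cite{BDT16} reads as follows. Its $d$-dimensional form is Theorem~\ref{thm:main}.

\begin{theorem}[\cite{BDT16}]\label{thm:plane}
Let $\eps>0$ be constant and $K=\lceil 4/\eps\rceil$. If \MaxRect{} on $N$ points in the plane can be solved in $O(N^{2-\eps})$ time, then \Clique{K} on $n$ vertices can be solved in $O(n^{K-\eps})$ time.
\end{theorem}

The original proof first restricts the boxes to those whose tuples are reversals of each other, and spends one family of points on enforcing this. Three more families account for the edges inside a tuple, the edges read forwards, and the edges read backwards.

We let the faces move independently and use the following rule: \emph{for each pair of clique positions, equal or not, take their cheapest two copies on different axes, and reward the values found there.} For distinct positions the reward is the edge weight. For a position paired with itself it is a large bonus for agreement. The simplification rests on the fact that a forward copy and a backward copy from the same tuple already form a cheap pair. So the rule covers consistency and the edges inside a tuple along with all the other edges, and no restricted problem is needed.

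The argument in \cite{BDT16} is carried out for cliques of size $d\lceil d/\eps\rceil$, which can exceed the stated size $\lceil d^2/\eps\rceil$. Section~\ref{sec:main} alone proves that version for every $\eps$. It also proves the stated version for $\eps\le1$, and hence all of Theorem~\ref{thm:plane}. Section~\ref{sec:round} has no counterpart in \cite{BDT16}. It serves only to obtain the stated rounding when $d\ge3$ and $\eps>1$.

\subsection{Hardness assumptions}

Theorem~\ref{thm:plane} was proved as a lower bound, under the hypothesis that \Clique{K} needs $n^{K-o(1)}$ time. Alman and Vassilevska Williams \cite[Corollary 39]{AV26} have since refuted this hypothesis for polynomially bounded integer weights, with an $O(n^{K-\delta\lfloor K/3\rfloor})$ time algorithm for a small constant $\delta>0$. For such weights and small $\eps$, their algorithm already gives the conclusion of the theorem. We do not use it. Our proof is an unconditional reduction, valid for every $\eps$ and for real weights.

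\section{Preliminaries}

\subsection{Problems studied in this work}

\begin{definition}[\MaxRect{} problem]
The input is a set of $N$ points in $\RR^d$, $d\ge2$, with real weights. The task is to find a closed axis-parallel box whose points have the largest total weight.
\end{definition}

Every algorithm for this problem needs $\Omega(N)$ time to read the weights. So whenever we assume an $O(N^{d-\eps})$ time algorithm, we have $\eps\le d-1$. Our constructions may repeat a point. The coordinates are polynomially bounded integers, so repetitions can be merged in linear time by radix sort, adding their weights.

\begin{definition}[\Clique{K} problem]
The input consists of $K$ ordered \emph{labels} and a table $w_{uv}:[n]^2\to\RR$ for every two labels $u<v$. The task is to maximize $w(z)=\sum_{u<v}w_{uv}(z_u,z_v)$ over all choices of a value $z_u\in[n]$ for each label $u$.
\end{definition}

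This is the $K$-partite form of the problem. For an ordinary graph on $n$ vertices, let each table be the weighted adjacency matrix, with a sufficiently negative entry on the diagonal and on the non-edges. We may \emph{fix} the values of some labels, leaving at least two free. Each term that involves a fixed label then depends on at most one free label, so these terms can be added into the remaining tables in $O(n^2)$ time.

\paragraph*{Notation} We write $[n]=\{1,\dots,n\}$, and $\one[P]\in\{0,1\}$ for the truth value of $P$. The parameters $d,k,K,\eps$ are constants.

\section{Hardness of the \MaxRect{} problem}\label{sec:main}

The main theorem is the following; Theorem~\ref{thm:plane} is its case $d=2$.

\begin{theorem}[\cite{BDT16}]\label{thm:main}
Let $d\ge 2$ and $\eps>0$ be constants and $K=\lceil d^2/\eps\rceil$. If \MaxRect{} on $N$ points in $\RR^d$ can be solved in $O(N^{d-\eps})$ time, then \Clique{K} on $n$ vertices can be solved in $O(n^{K-\eps})$ time.
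\end{theorem}

We derive it from this reduction.

\begin{theorem}\label{thm:red}
For $d\ge2$ and $k\ge1$, \Clique{(dk+1)} reduces in $O(n^{k+1})$ time to one instance of \MaxRect{} with $O(n^{k+1})$ points in $\RR^d$.
\end{theorem}

To obtain Theorem~\ref{thm:main} for $\eps\le1$, put $k=\lfloor (K-1)/d\rfloor\ge1$. Then $k+1\ge K/d\ge d/\eps$, so $\eps k\ge d-\eps\ge d-1$. Fix $K-dk-1$ of the labels in all possible ways and apply Theorem~\ref{thm:red} to the others. The exponent of the running time is
\[
K-dk-1+(k+1)(d-\eps)\;=\;K-\eps+(d-1-\eps k)\;\le\;K-\eps .
\]

\begin{remark}
For any $\eps$, take instead $k=\lceil d/\eps\rceil$ and add a dummy label with zero tables. Then Theorem~\ref{thm:red} solves \Clique{dk} with exponent $(k+1)(d-\eps)\le dk-\eps$. This is the version proved in \cite{BDT16}.
\end{remark}

\subsection{Boxes spell words}

A box containing the origin has the form $\prod_{i=1}^d[-x_{-i},x_{+i}]$ with all $x_s\ge0$. We call $s\in\{\pm1,\dots,\pm d\}$ a \emph{face}, $|s|$ its \emph{axis}, and $e_s$ its outer unit normal.

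Each face $s$ will receive a list of labels. A \emph{word} for $s$ assigns a value to each entry of the list. Number these words $0,\dots,L_s-1$ in lexicographic order. A box is \emph{regular} if $x_s\in\{0,\dots,L_s-1\}$ for all $s$, and we say that it \emph{spells} word number $x_s$ on face $s$. Every choice of one word per face is spelled by exactly one regular box.

\begin{lemma}\label{lem:reward}
Take $t$ faces on distinct axes, a prefix of a word for each of them, and a real number $c$. There are at most $2^t$ weighted integer points, all inside the largest regular box, with the following property. Their total weight in a regular box is $c$ if its words begin with all $t$ prefixes, and $0$ otherwise.
\end{lemma}

\begin{proof}
The words with the given prefix on face $s$ are numbered by an interval $[\lambda_s,\mu_s)$. So the weight we want is
\[
c\prod_s\bigl(\one[x_s\ge\lambda_s]-\one[x_s\ge\mu_s]\bigr).
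\]
This expands into $2^t$ terms of the form $\pm c\prod_s\one[x_s\ge y_s]$. As the axes are distinct, such a term is the contribution of the single point $\sum_s y_se_s$ with weight $\pm c$. Points outside the largest regular box never contribute, and we discard them.
\end{proof}

\subsection{\Clique{(dk+1)} $\Rightarrow$ \MaxRect}\label{sec:red}

We now prove Theorem~\ref{thm:red}. Arrange the labels, in order, in $d$ rows of lengths $\ell_1=k+1$ and $\ell_2=\dots=\ell_d=k$. Face $+i$ lists row $i$ forwards, and face $-(i+1)$ lists it backwards, where $d+1$ is read as $1$. The $a$-th label $u$ of row $i$ thus has two \emph{copies} on different axes: $u^+$ at \emph{depth} $a$ in its list, and $u^-$ at depth $\ell_i+1-a$. A regular box gives a value to every copy.

\paragraph*{The rule} Let $W=\sum_{u<v}\max|w_{uv}|$ and $M=2W+1$, and define one more table for each label:
\[
w_{uu}(p,q)=M\cdot\one[p=q].
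\]
For all $u\le v$, choose a copy of $u$ and a copy of $v$ that lie on different axes and have the least total depth. For every pair of prefixes ending at these copies, with last values $p$ and $q$, add the points of Lemma~\ref{lem:reward} for $c=w_{uv}(p,q)$, unless $c=0$. Finally, add the origin with a weight $H$ larger than twice the total absolute weight of all the other points.

\paragraph*{Size} There are $n^D$ pairs of prefixes when the chosen copies have total depth $D$. Let $u$ be at position $a$ of row $i$ and $v$ at position $b$ of row $j$.
\begin{itemize}
\item If $i\ne j$, both $(u^+,v^+)$ and $(u^-,v^-)$ are allowed choices. Their total depths add up to $\ell_i+\ell_j+2\le2k+3$, so $D\le k+1$.
\item If $i=j$, then $(u^+,v^-)$ is allowed, so $D\le \ell_i+1+a-b$. This is at most $k+1$ when $a<b$. When $a=b$ it is at most $k+2$, and only a $1/n$ fraction of the pairs has $c\neq0$.
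\end{itemize}
So there are $O(n^{k+1})$ points, and they can be listed in $O(n^{k+1})$ time.

\paragraph*{Correctness} By the choice of $H$, an optimal box contains the origin. Rounding each $x_s$ down and capping it at $L_s-1$ loses no point, so we may assume that the box is regular. A regular box spells exactly one pair of prefixes for each $u\le v$. Its weight is therefore
\[
H+\sum_{u\le v}w_{uv}\bigl(\text{value of the chosen copy of }u,\ \text{value of the chosen copy of }v\bigr).
\]
If the two copies of every label $u$ have a common value $z_u$, this equals $H+(dk+1)M+w(z)$, and every $z$ arises from such a box. Any other regular box weighs at most $H+dkM+W$, which is smaller because $M>2W$. Hence the optimal weight is $H+(dk+1)M+\max_z w(z)$. \qed

\section{The exact clique size for $\eps>1$}\label{sec:round}

It remains to prove Theorem~\ref{thm:main}, with the rounding $K=\lceil d^2/\eps\rceil$, when $1<\eps\le d-1$. We use the construction above with different lists. Put $\alpha=d-\eps\ge1$ and write $K=dk+r$ with $0\le r<d$. Then $K>d$ and
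\begin{equation}\label{eq:alpha}
\alpha\le d-d^2/K .
\end{equation}

By duplicating values we may assume that $n$ is a square. Give each label $u$ a \emph{size} $\theta_u\in\{0,\frac12,1\}$, and let $V=\sum_u\theta_u$. Cut the range of $u$ into blocks of $n^{\theta_u}$ values, and try all $n^{K-V}$ choices of one block per label. Labels of size $0$ are thereby fixed, and every other label will have one or two copies. The depth of a copy is now the total size of its list up to and including that copy, so that $n^{\text{depth}}$ prefixes end there.

In the spirit of \cite{GK23}, say that the lists have \emph{cost} $m\ge2$ if
\begin{enumerate}
\item[(i)] any two labels of positive size can be read from prefixes of total depth at most $m$, on one or more faces with distinct axes; and
\item[(ii)] if $u$ has two copies, they lie on different axes and have total depth at most $m+\theta_u$.
\end{enumerate}
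Apply Lemma~\ref{lem:reward} to the prefixes in (i) with the edge weights, and to those in (ii) with the bonus $M$. Only an $n^{-\theta_u}$ fraction of the pairs in (ii) earns the bonus, so this gives $O(n^m)$ points. Correctness follows as in Section~\ref{sec:red}. The total time is $O(n^{K-V+m\alpha})$, and $K-\eps=K-d+\alpha$. It therefore suffices to find lists with
\begin{equation}\label{eq:goal}
V-d\ge(m-1)\alpha .
\end{equation}

\paragraph*{Case $k\ge2$} Put $k$ labels of size $1$ in each row, append a label of size $\frac12$ to $r$ of the rows, and list the rows as before. All depths are at most $k+\frac12$, and the two depths of a label $u$ add up to at most $k+\frac12+\theta_u$. Two labels of the same row are read from one face. Two labels of different rows are read backwards if one of them has size $\frac12$, since its backward depth is $\frac12$. Otherwise they are at positions $a,b\le k$, and they have total depth $a+b$ forwards and at most $2k+3-a-b$ backwards. Hence the cost is $m=k+1$. By \eqref{eq:alpha} and $K\ge2d$,
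\[
k\alpha\le d(k-1)+dr/K\le d(k-1)+r/2=V-d .
\]

\paragraph*{Case $k=1$} Now \eqref{eq:alpha} gives $\alpha\le dr/(d+r)<\min(r,d/2)$. Put one label $a_i$ of size $1$ on each face $+i$. If each other label of positive size has two copies of depth at most $1$ on negative faces, then one of them avoids any given axis, and the cost is $m=2$. Condition \eqref{eq:goal} then asks for $V-d\ge\alpha$.

If $\alpha\le\lfloor d/2\rfloor$, give $\lceil\alpha\rceil\le r$ further labels size $1$, put each of them alone on two negative faces, and fix the rest. Otherwise $d$ is odd and $dr/(d+r)>(d-1)/2$, which forces $r=d-1$. There are two possibilities.
\begin{itemize}
\item $d\ge5$. Put one label of size $1$ on the faces $-(d-1)$ and $-d$. Give the other labels $h_1,\dots,h_{d-2}$ size $\frac12$, and list $(h_j,h_{j+1})$ on face $-j$, with $h_{d-1}=h_1$. Then $m=2$ and $V-d=d/2>\alpha$.
\item $d=3$, so $K=5$ and $\alpha\le\frac65$. Give the remaining labels $b$ and $c$ size $1$, and write the value of $c$ as a pair $(c',c'')$ of labels of size $\frac12$. List $(c',b)$ on face $-1$, $(c'',b)$ on face $-2$, and $(c',c'')$ on face $-3$. Read $c$ from face $-3$, except that for the pair $a_3,c$ we read $c'$ from face $-1$ and $c''$ from face $-2$. Either way $c$ takes total depth $1$. Read $b$ at depth $\frac32$, from a face whose axis its partner does not use. So (i) holds with $m=\frac52$, and so does (ii) for $b,c',c''$. Finally, $V-d=2\ge\frac32\alpha$.
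\end{itemize}
Thus \eqref{eq:goal} can always be met, and Theorem~\ref{thm:main} holds for every $d$ and $\eps$. \qed

\end{document}
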